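# A Short Proof of Perfect Outer Precoder Tracking in Time-Varying Massive MIMO Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-tier precoding for massive MIMO requires each base station to follow an eigenspace of a time-varying covariance matrix. Chen and Lau showed that a compensated gradient flow on the Grassmann manifold does so with vanishing error. We give a short, elementary proof of their theorem. One application of Pythagoras' theorem shows that the Hessian cannot lose positivity while the gradient is smaller than half of the eigenvalue gap. This replaces the local perturbation analysis and the inverse mapping argument of the original proof. It also gives existence of the flow for all time, an explicit initial radius and an exponential rate, with no bound on the spectrum after the initial time. The original proof uses a gap that is uniform in time. We show that a merely positive gap is not enough, and that tracking survives if the gap stays above $\beta/t$ for large $t$, for some $\beta>1$.

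**Keywords:** Massive MIMO, Outer Precoder, Subspace Tracking, Grassmann Manifold, Eigenvalue Gap

## I. Introduction

Two-tier precoding lowers the pilot and feedback load of massive MIMO networks by adapting one factor of the precoder to the channel statistics only. The best choice of this *outer precoder* is an eigenspace of a Hermitian matrix that drifts as the users move. In [1], Chen and Lau track this eigenspace by gradient descent together with a *compensation term* that predicts the drift. Their main result [1, Theorem 4] concerns the continuous-time algorithm. It states that, under an eigenvalue gap and a bound on the largest eigenvalue, every sufficiently small initial error tends to zero.

The proof in [1, Appendices C and D] uses the squared norm of the gradient as a Lyapunov function, which decreases as long as the Hessian is definite. To keep the trajectory in that region, it needs (i) *an eigenvalue analysis of the Hessian at the optimum*, (ii) *an extension to a neighborhood of the moving optimum*, (iii) *a Lipschitz local inverse of the gradient map*, and (iv) *a Lipschitz bound on the gradient map itself*. The constants in (ii)–(iv) must be independent of time. We know of no other proof of the theorem.

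Similar prediction terms have been studied elsewhere. In [2], time-varying Newton flows are developed on manifolds. In [3] and [4], exact exponential tracking is proved for uniformly strongly convex problems and for contracting dynamics, respectively. In [5], a path of critical points on a manifold is followed under the assumption that the Hessian is nonsingular. These hypotheses on convexity or on the Hessian are what has to be established here, since the eigenspace problem is convex only near its solution [6].

In this paper, we keep the Lyapunov function of [1] and dispense with (i)–(iv). We measure the Hessian by one number $\mu$, defined relative to the *midpoint* of the eigenvalue gap. If $F$ is the gradient and the gap is at least $2a$, then

$$\mu^2+\|F\|^2\ge a^2$$

at every point of the manifold. While $\mu>0$, the gradient cannot grow, and so a trajectory with $\|F\|<a$ cannot reach $\mu=0$. The matrix estimates involved are classical in kind: a residual bound for Hermitian eigenvalues [7] and a form of the Davis–Kahan $\sin\theta$ theorem [8]. Our contribution is to combine them in this way, and we prove both in a few lines. The only outside result that the proof needs beyond basic linear algebra is the existence theorem for ordinary differential equations.

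Section II defines the flow and the tracking error. Section III states the results, and Section IV concludes. The tracking theorem is proved in Appendices A and B.

*Notations:* $X^\dagger$ is the conjugate transpose and $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^\dagger Y)$. We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_2$ for the spectral norm. A dot denotes the time derivative.

## II. System Model

### A. Outer Precoder and Tracking Error

In [1], base station $b$ minimizes $\operatorname{tr}(\Phi^\dagger Q^{[b]}\Phi)$ over matrices $\Phi$ with orthonormal columns. Here $Q^{[b]}$ is an interference covariance minus a weighted signal covariance. Neither the problem nor the algorithm couples different base stations, so we treat one of them and one sample path.

Let $Q(t)$, $t\ge0$, be an $N\times N$ Hermitian matrix that is locally absolutely continuous in $t$, for example continuously differentiable. Differential equations are understood to hold almost everywhere. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $Q$, fix $1\le m<N$, and suppose that the *gap* $g=\lambda_{m+1}-\lambda_m$ is positive. The target is the span of the first $m$ eigenvectors, and $P_*(t)$ is the orthogonal projector onto it.

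For $\Phi\in\mathbb C^{N\times m}$ with $\Phi^\dagger\Phi=I$, put

$$P=\Phi\Phi^\dagger,\qquad P_\perp=I-P,\qquad A=\Phi^\dagger Q\Phi .$$

The *tracking error* is

$$\rho=\|(I-P_*)\Phi\|=\|P-P_*\|/\sqrt2 .$$

This is equivalent to the error $\|\Phi-\Phi_*\|$ of [1], in which an orthonormal basis $\Phi_*$ represents the target subspace:

$$\rho\le\min_{\Phi_*}\|\Phi-\Phi_*\|\le\sqrt2\,\rho. \tag{1}$$

Indeed, if $\sigma_i\in[0,1]$ are the singular values of $\Phi_*^\dagger\Phi$, then $\rho^2=\sum_i(1-\sigma_i^2)$, and the squared minimum is $2\sum_i(1-\sigma_i)$.

### B. The Compensated Flow

A matrix $\xi\in\mathbb C^{N\times m}$ is *tangent* at $\Phi$ if $\Phi^\dagger\xi=0$. The gradient and the Hessian on the Grassmann manifold are [1], [9]

$$F=F(\Phi;Q)=P_\perp Q\Phi=Q\Phi-\Phi A,\qquad \operatorname{Hess}(\xi)=P_\perp(Q\xi-\xi A).$$

The compensated flow is

$$\dot\Phi=-F+\xi,\qquad \operatorname{Hess}(\xi)+F(\Phi;\dot Q)=0,\qquad \Phi^\dagger\xi=0. \tag{2}$$

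Since $\Phi^\dagger\dot\Phi=0$, the columns of $\Phi$ remain orthonormal.

*Remark 1 (Two Misprints):* The display of the flow in [1, Section V-B] has $+F$, and it has the full velocity as the argument of the Hessian. In (2) we take the descent sign from Algorithm 1 and Appendix C of [1]. We take the compensation equation as it is derived in Section IV-B and used in Appendix D of [1].

**Assumption 1** *(Uniform Gap).* There is $a>0$ such that $g(t)\ge2a$ for all $t\ge0$.

*Remark 2 (The Gap Condition in [1]):* Theorem 4 of [1] asks for $\lambda_m\ne\lambda_{m+1}$, and its proof uses this in the form of Assumption 1. That proof takes one constant $k_1$ such that $\|\Phi-\Phi_*\|\le k_1\|F\|$ near the target for all $t$. Turning the $m$-th eigenvector by a small angle $\theta$ towards the $(m+1)$-th gives $\rho=\sin\theta$ and $\|F\|=g\sin\theta\cos\theta$. Hence $g(t)\ge1/k_1$ for all $t$. Theorem 2 below shows that the statement is false if the gap is only required to be positive at each time.

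## III. Convergence Analysis

The flow (2) is well defined and stabilizing where the Hessian is positive definite, and this region moves with $Q(t)$.

> **Challenge:** Keep the Hessian positive along the trajectory without estimating the size or the motion of this region.

### A. Bounding the Hessian through the Gradient

Center $Q$ at the midpoint of the gap,

$$Q_c=Q-\tfrac12(\lambda_m+\lambda_{m+1})I,$$

and define

$$M=P_\perp Q_cP_\perp-PQ_cP,\qquad \mu=\lambda_{\min}(M).$$

Thus $\mu>0$ says that $Q_c$ is negative definite on the span of $\Phi$ and positive definite on its orthogonal complement. The number $\mu$ is a continuous function of $(t,\Phi)$. It will never be differentiated.

**Lemma 1** *(Gradient, Hessian and Error).* Let $Q$ be Hermitian with gap at least $2a>0$. For every $\Phi$ with orthonormal columns and every tangent $\xi$,

$$\mu^2+\|F\|^2\ge a^2, \tag{3}$$

$$\langle\xi,\operatorname{Hess}(\xi)\rangle\ge2\mu\|\xi\|^2, \tag{4}$$

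$$(a+\mu)\,\rho\le\|F\|. \tag{5}$$

*Proof:* See Appendix A.

### B. Convergence under a Uniform Gap

**Theorem 1** *(Perfect Tracking).* Let Assumption 1 hold, and suppose that

$$\rho(0)<\delta:=\frac{a}{6\|Q(0)\|_2}.$$

Then $\|F(0)\|<a$, the flow (2) has a unique solution on $[0,\infty)$, and

$$\rho(t)\le\frac{\|F(0)\|}{a}\,e^{-2\nu t},\qquad \nu=\sqrt{a^2-\|F(0)\|^2}>0 .$$

*Proof:* See Appendix B.

Theorem 4 of [1] follows by applying Theorem 1 to each base station on almost every sample path, taking the smallest $\delta$, and using (1). The radius depends only on $a$ and $\|Q(0)\|_2$, so it is deterministic whenever these have deterministic bounds. No bound on $Q(t)$ for $t>0$, or on the speed $\dot Q$, is required.

*Remark 3 (Discrete Time):* Like [1, Theorem 4], Theorem 1 is about the continuous-time flow. The discrete-time result [1, Theorem 3] is for static $Q$. There the algorithm orthonormalizes $(I-\gamma Q)\Phi$, which is classical orthogonal iteration [10]. Let $\Lambda_-$ and $\Lambda_+$ be the diagonal matrices of the first $m$ and the remaining eigenvalues. For almost every start, the initial subspace is the graph of a matrix $Z$ over the target. If $0<\gamma\|Q\|_2<1$, the $n$-th iterate is the graph of $(I-\gamma\Lambda_+)^nZ(I-\gamma\Lambda_-)^{-n}$, which tends to zero.

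### C. Convergence under a Closing Gap

The same argument shows how far Assumption 1 can be relaxed.

**Theorem 2** *(Threshold for a Closing Gap).*

1. Suppose that $g(t)>0$ for all $t$ and $\liminf_{t\to\infty}t\,g(t)>1$. Then there is $\delta>0$ such that, if $\rho(0)<\delta$, the flow (2) has a unique solution on $[0,\infty)$ and $\rho(t)\to0$.
2. Let $m=1$ and $Q(t)=\frac1{2(1+t)}\operatorname{diag}(-1,1)$, so that $Q$ is bounded and $g(t)=1/(1+t)$. Then no solution of (2) with $0<\rho(0)<1/\sqrt2$ has $\rho(t)\to0$.

*Proof:* See Appendix C.

## IV. Conclusions

We have proved the perfect tracking theorem of Chen and Lau from two facts. A positive Hessian keeps the gradient from growing, and by (3) a small gradient keeps the Hessian positive. The proof gives explicit constants and uses the size of the covariance matrix only at the initial time. It also identifies $1/t$ as the critical decay of the eigenvalue gap.

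## Appendix A: Proof of Lemma 1

Subtracting a multiple of $I$ from $Q$ changes neither $F$ nor $\operatorname{Hess}$, so we may assume $Q=Q_c$. The eigenvalues of $Q$ are then at most $-a$ on the target and at least $a$ on its orthogonal complement.

The matrix $M$ commutes with $P$, so $\mu$ has a unit eigenvector $x$ in the range of $P$ or of $P_\perp$. In these two cases, respectively,

$$Qx=-\mu x+F\Phi^\dagger x\qquad\text{or}\qquad Qx=\mu x+\Phi F^\dagger x .$$

In each case the last term is orthogonal to $x$ and has norm at most $\|F\|$. Pythagoras' theorem gives $a^2\le\|Qx\|^2\le\mu^2+\|F\|^2$, which is (3).

Next, $-A=\Phi^\dagger M\Phi\succeq\mu I$. Therefore every $X\in\mathbb C^{N\times m}$ satisfies

$$\langle X,QX-XA\rangle\ge\langle X,QX\rangle+\mu\|X\|^2. \tag{6}$$

For tangent $X=\xi$, the left side is $\langle\xi,\operatorname{Hess}(\xi)\rangle$, and $\langle\xi,Q\xi\rangle=\langle\xi,M\xi\rangle\ge\mu\|\xi\|^2$. This is (4).

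For $X=(I-P_*)\Phi$, we have $\|X\|=\rho$ and $\langle X,QX\rangle\ge a\rho^2$. Moreover, $QX-XA=(I-P_*)F$, because $P_*$ commutes with $Q$. So (6) gives $(a+\mu)\rho^2\le\rho\|F\|$, and (5) follows. ∎

## Appendix B: Proof of Theorem 1

*Step 1 (Initial point).* At the target, $F=0$ and $M=|Q_c|\succeq aI$. By continuity,

$$\mu(0)>0\qquad\text{and}\qquad\|F(0)\|<a \tag{7}$$

when $\rho(0)$ is small. To check the stated radius, put $E=P-P_*$. Since $M=Q_c-PQ_c-Q_cP$,

$$M-|Q_c|=-(EQ_c+Q_cE),\qquad F=P_\perp(Q_cE-EQ_c)\Phi .$$

Both right sides have norm at most $2\|Q_c\|_2\|E\|\le4\sqrt2\,\|Q\|_2\,\rho$. At $t=0$ this is less than $a$, which gives (7).

*Step 2 (Local solution).* We use the standard existence theorem [11, Section I.5]. Let a vector field on an open set be measurable in time and locally Lipschitz in the state, with locally integrable bounds on its size and Lipschitz constant. Then each initial point has a unique maximal solution. If its lifetime is finite, this solution leaves every compact subset of the open set.

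On the open set $\{(t,\Phi):\mu>0\}$, the Hessian is invertible on the tangent space by (4). There (2) is an equation of this kind on the compact manifold $\Phi^\dagger\Phi=I$. Let $[0,T)$ be the lifetime of its maximal solution in this set. If $T<\infty$, then $\inf_{t<T}\mu(t)=0$.

*Step 3 (Tracking).* Differentiate $F=Q\Phi-\Phi A$ and multiply by $P_\perp$, which removes the term $\Phi\dot A$. By (2),

$$P_\perp\dot F=F(\Phi;\dot Q)+\operatorname{Hess}(\dot\Phi)=-\operatorname{Hess}(F).$$

Since $F$ is tangent, (4) gives

$$\frac{d}{dt}\|F\|^2=-2\langle F,\operatorname{Hess}(F)\rangle\le-4\mu\|F\|^2. \tag{8}$$

On $[0,T)$ we have $\mu>0$, so $\|F\|\le\|F(0)\|$. Then (3) gives $\mu\ge\nu$, and hence $T=\infty$. Now (8) gives $\|F(t)\|\le\|F(0)\|e^{-2\nu t}$, and (5) gives $\rho\le\|F\|/a$. ∎

## Appendix C: Proof of Theorem 2

*Part 1.* The gap is continuous and positive, so there are $\beta>1$ and $t_0>0$ such that

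$$g(t)\ge2a(t):=\frac{\beta}{t+t_0}\qquad\text{for all }t\ge0.$$

Lemma 1 holds at each time with $a=a(t)$. Put $u=\|F\|/a$. Since $\dot a/a=-2a/\beta$, inequality (8) becomes

$$\frac{d}{dt}u^2\le-4\,(\mu-a/\beta)\,u^2 .$$

By Step 1 above, if $\rho(0)$ is small enough, then $\mu(0)>0$ and $s:=\sqrt{1-u(0)^2}>1/\beta$. By (3), $\mu(0)\ge s\,a(0)>a(0)/\beta$.

Take the maximal solution in the open set $\{\mu>a(t)/\beta\}$. Along it $u$ does not increase, so (3) gives $\mu\ge s\,a(t)$. On bounded time intervals the solution therefore stays in a compact subset, and so it exists for all time. Integrating the inequality for $u^2$ and using (5),

$$\rho(t)\le u(t)\le u(0)\,(1+t/t_0)^{1-\beta s}\to0 .$$

*Part 2.* Write $Q=a\operatorname{diag}(-1,1)$ with $a=1/(2(1+t))$. Since $Q$ commutes with diagonal unitary matrices, it suffices to compute the velocity at $\Phi=(\cos\theta,\sin\theta)^T$, where $\rho=\sin\theta$. With $v=(-\sin\theta,\cos\theta)^T$,

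$$F=a\sin2\theta\;v,\qquad F(\Phi;\dot Q)=\dot a\sin2\theta\;v,\qquad \operatorname{Hess}(v)=2a\cos2\theta\;v .$$

Since $\dot a=-2a^2$, for $0<\theta<\pi/4$ the flow (2) reads

$$\dot\theta=-a\sin2\theta-\frac{\dot a}{2a}\tan2\theta=a\,(\tan2\theta-\sin2\theta)>0 .$$

So the error increases whenever it lies in $(0,1/\sqrt2)$, and it can never fall below its initial value. ∎
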